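\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\isomto}{\xrightarrow{\sim}}
\newcommand{\Ces}{\v{C}esnavi\v{c}ius}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheoremstyle{para}{9pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
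\numberwithin{equation}{subsection}

\begin{document}

\title{The modular description of $\sX_0(n)$ via Tate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G18; Secondary 14D23, 14G35}
\keywords{Generalized elliptic curve, level structure, modular curve, Tate curve}

\begin{abstract}
\Ces{} proved that the modular stack of level $\Gamma_0(n)$, defined by Deligne and Rapoport as a normalization, is regular and parametrizes generalized elliptic curves with a refined cyclic level structure. We give a short proof of his theorem, over $\bZ$ and for all $n$. In place of a comparison with other modular stacks, we solve the moduli problem on the Tate curve. There a level structure amounts to a root of $q$ and a root of unity, and the problem is represented by a product of power series rings over rings of cyclotomic integers. The computation also shows that the coherence condition in the definition of the level structure always holds.
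\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[Compactifying $\sY_0(n)$]
Fix an integer $n \ge 1$. The stack $\sY_0(n)$ of elliptic curves with a cyclic subgroup of order $n$ has a natural compactification $\sX_{\Gamma_0(n)}$, the normalization of $\sX(1)$ in $\sY_0(n)_{\bZ[1/n]}$ \cite[IV.3.3]{DR73}. One might guess that it classifies generalized elliptic curves with an ample cyclic subgroup of order $n$. \Ces{} \cite{Ces17} observed that this fails unless $n$ is squarefree, because such pairs have too many automorphisms at the cusps. Following a proposal of Deligne, he corrected the guess by partially contracting the curve and recording a cyclic subgroup on every curve that undoes the contraction, subject to a ``coherence'' condition. We recall the resulting stack $\sX_0(n)$ in \S\ref{def}. Our goal is a direct proof of his main theorem \cite[Thm.~1.5 and Thm.~5.13]{Ces17}.
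\end{pp}

\begin{thm}[Theorem \ref{main}]
The stack $\sX_0(n)$ is Deligne--Mumford, is regular, and agrees with $\sX_{\Gamma_0(n)}$. Its cusps form a reduced relative effective Cartier divisor over $\bZ$, which is smooth over $\bZ[1/n]$ and meets all irreducible components of all geometric fibers.
\end{thm}

We also prove that coherence is automatic (Corollary \ref{coherent}), so it may be deleted from the definition. In \cite[Lem.~5.6]{Ces17} this is shown when $n$ is invertible.

\begin{pp}[The method]
The elliptic curve locus and the Tate curve form an fpqc cover of $\sX(1)$. Katz and Mazur have treated the first, so it suffices to compute $\sX_0(n)$ over the second. To a positive divisor $m$ of $n$ we attach the integers
\begin{equation}\label{numbers}
k = n/m, \qquad g = \gcd(m,k), \qquad d = m/g, \qquad a = k/g,
\end{equation}
so that $a$ is prime to $d$. The computation has three steps.
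\begin{itemize}
\item To turn the Tate curve into a curve with $m$-gon degenerate fibers is to extract an $m$-th root $s$ of $q$, up to the action of $\mu_m$ (\S\ref{sec-dec}).
\item The relevant cyclic subgroups of this curve correspond to the solutions $w$ of $\Phi_g(w^d) = 0$, and $\xi \in \mu_m$ acts by $(s,w) \mapsto (\xi s, \xi^{-k}w)$ (\S\ref{sec-cyc}).
\item The subgroup $\mu_g$ fixes $w$, which accounts for the excess automorphisms at $s = 0$. The refined moduli problem passes to $\mu_g$-invariants, that is, it replaces $s$ by $s^g$. The remaining group $\mu_d$ acts freely (\S\ref{sec-main}).
\end{itemize}
The outcome, from which the theorem follows by descent, is
\begin{equation}\label{chart-intro}
\sX_0(n) \times_{\sX(1)} \Spec \bZ\ps{q} \;\cong\; \bigsqcup_{m \mid n} \Spec \bZ[\zeta_{\gcd(m,\,n/m)}]\ps{\tau}.
\end{equation}
\end{pp}

\begin{pp}[Earlier work]
The proof in \cite{Ces17} first shows that the stacks of curves with $m$-gon degenerate fibers are algebraic, smooth and proper, and extends the Katz--Mazur theory of level structures to such curves. It then obtains regularity through flat covers $\sX(n) \to \sX_0(n)^{\mathrm{naive}} \to \sX_0(n)$ from the regularity of $\sX(n)$. The construction of the second cover rests on a delicate lemma that transports cyclic subgroups between decontractions \cite[Lem.~5.7]{Ces17}. We need none of these steps, since \eqref{chart-intro} gives algebraicity, finiteness over $\sX(1)$ and regularity together. That machinery has further applications in \cite{Ces17}, which we do not revisit.

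Computing at the cusps with Tate curves is classical, see \cite[VII]{DR73} and \cite[Ch.~10]{KM85}, and Conrad \cite{Con07} does so for $\sX(n)$ and $\sX_1(n)$. The closest precedent is Edixhoven's computation of the completion of the coarse space $X_0(n)$ along its cusps \cite[\S1.2]{Edi90}. Thus we claim no novelty for the rings in \eqref{chart-intro}. Our point is that they can be read off from the moduli problem itself, over arbitrary base schemes. The first step above is close to \cite[Thm.~3.2.4]{Ces17}. It is also the analogue of the description of twisted curves by roots of smoothing parameters \cite{Ols07}, and Niles \cite{Nil13, Nil14} has related such curves to generalized elliptic curves. The device used in Lemma \ref{deform}, division by an \'etale subgroup that rotates the polygon, comes from \cite{DR73} and \cite{Con07}.
\end{pp}

\begin{pp}[Reliance on the literature]\label{rely}
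We use no result of \cite{Ces17}. Like that paper, we take the following as known.
\begin{itemize}
\item The stack $\sX(1)$ of generalized elliptic curves with irreducible geometric fibers is Deligne--Mumford, proper and smooth over $\bZ$, with irreducible geometric fibers \cite[III.2.5, IV.2.2, VI.1.1]{DR73}.
\item The stack $\sY_0(n)$ is regular and is finite flat over the stack $\sY(1)$ of elliptic curves \cite[5.1.1]{KM85}.
\end{itemize}
Apart from general algebraic geometry, our other inputs are the foundational facts stated in \S\S\ref{gec}--\ref{tate} and \S\ref{gens}.
\end{pp}

\begin{pp}[Notation and conventions]
Generalized elliptic curves are those of \cite[II.1.12]{DR73}. Such a curve $E \to S$ is \emph{$m$-gonal} if its degenerate geometric fibers are $m$-gons. We write $E^\sm$ for its smooth locus, $S^\infty \subset S$ for its degeneracy locus (the schematic image of the subscheme of nonsmoothness), and $S^\circ$ for $S - S^\infty$. A subgroup of $E^\sm$ \emph{of order $n$} is understood to be finite locally free over $S$, so it is killed by $n$. It is \emph{ample} if it meets all irreducible components of all geometric fibers. We let $\Phi_r$ be the $r$-th cyclotomic polynomial and set $\bZ[\zeta_r] = \bZ[X]/(\Phi_r)$, a Dedekind domain.
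\end{pp}

\section{Decontractions of the Tate curve}\label{sec-dec}

The goal of this section is Proposition \ref{roots}, which finds all curves that contract to a Tate curve. We begin by stating the standard facts that we need.

\begin{pp}[Generalized elliptic curves]\label{gec}
Let $E$ and $E'$ be $m$-gonal curves over $S$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E-bc} The formation of $S^\infty$ commutes with base change \cite[2.1.12]{Con07}.
\item\label{E-tor} For $d \mid m$, the group $E^\sm[d]$ is finite locally free of rank $d^2$ \cite[II.1.20]{DR73}. For $d = m$ it is a relatively ample divisor, so $m$-gonal curves satisfy fpqc descent.
\item\label{E-aut} A degenerate geometric fiber of $E$ is isomorphic to the standard $m$-gon, whose smooth locus is $\bG_m \times \bZ/m\bZ$. Its automorphisms are the maps $(z,i) \mapsto \pm(\xi^i z, i)$ with $\xi^m = 1$ \cite[II.1.10, II.1.15]{DR73}.
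\item\label{E-isom} The functor $\Isom(E,E')$ is an $S$-scheme of finite type. This comes from Hilbert schemes, as in \cite[III.2.5]{DR73}. (It is even finite \cite[3.2.4]{Con07}.)
\item\label{E-quot} If a finite \'etale subgroup of $E^\sm$ acts freely on $E$, then the quotient is a generalized elliptic curve and the quotient map is an \'etale homomorphism \cite[2.1.6]{Con07}.
\end{enumerate}
\end{pp}

\begin{pp}[Contractions and decontractions]
Let $d \mid m$ and let $E'$ be $m$-gonal. Contracting the fibral components that miss $E'^{\,\sm}[d]$ produces a $d$-gonal curve $c_d(E')$, whose smooth locus is an open subgroup of $E'^{\,\sm}$ \cite[IV.1.2--1.3]{DR73}. This operation respects isomorphisms and base change, is transitive, and does not change elliptic curves. The contraction $c_1$ is defined for all generalized elliptic curves.

If $E \to S$ is $d$-gonal, an \emph{$m$-decontraction} of $E$ over an $S$-scheme $S'$ is an $m$-gonal curve $E' \to S'$ together with an isomorphism $E_{S'} \isomto c_d(E')$. Isomorphisms of decontractions must induce the identity on $E_{S'}$. An elliptic curve is its own unique decontraction.
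\end{pp}

\begin{pp}[Tate curves]\label{tate}
We recall the construction of \cite[VII.1]{DR73}; see also \cite[\S2.5]{Con07}. For a nilpotent element $s$ of a ring $B$, glue the schemes
\[
\Spec B[u_i,v_i]/(u_iv_i - s), \qquad i \in \bZ,
\]
into an infinite chain by means of $u_{i+1} = v_i^{-1}$. The smooth locus is $\bG_m \times \bZ$, with coordinate $u_i$ on the $i$-th copy of $\bG_m$, and it acts on the chain. The quotient by the shift $i \mapsto i+m$ is an $m$-gonal curve $T_m(s)$ with smooth locus $\bG_m \times \bZ/m\bZ$. One may think of $(z,i)$ as the point $zs^i$ of $\bG_m/s^{m\bZ}$.

These curves algebraize to an $m$-gonal curve over $\bZ\ps{s} = \bZ\ps{q}[s]/(s^m - q)$. By pullback, $T_m(s)$ is therefore also defined whenever $s$ is an $m$-th root of $q$ on a $\bZ\ps{q}$-scheme. It has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T-basic} The degeneracy locus of $T_m(s)$ is cut out by $s$, and $T_m(0)$ is the standard $m$-gon. The subgroups $\mu_r \times \bZ/m\bZ$ algebraize to closed subgroups of $T_m(s)^\sm$ \cite[VII.1.10--1.13]{DR73}. For nilpotent $s$, the quotient of $T_m(s)$ by the subgroup generated by $(1,1)$ is $T_1(s)$, by construction.
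\item\label{T-contr} If $m = gd$, then $c_d(T_m(s)) = T_d(s^g)$, and the point $(z,i)$ of $T_d(s^g)$ is the point $(z,gi)$ of $T_m(s)$ \cite[VII.1.14]{DR73}.
\item\label{T-rho} For a section $\xi$ of $\mu_m$ there is an isomorphism
\[
\rho_\xi\colon T_m(\xi s) \isomto T_m(s), \qquad (z,i) \mapsto (\xi^i z, i),
\]
and we have $\rho_\xi\rho_{\xi'} = \rho_{\xi\xi'}$ and $c_d(\rho_\xi) = \rho_{\xi^g}$. Indeed, $\rho_\xi$ is the algebraization \cite[2.2.4]{Con07} of $(u_i,v_i) \mapsto (\xi^iu_i,\, \xi^{-i-1}v_i)$. The two identities, like the transitivity of \ref{T-contr}, may be checked for nilpotent $s$ and on smooth loci, where they are clear.
\item\label{T-univ} The curve $T_1(q)$ makes $\operatorname{Spf} \bZ\ps{q}$ an \'etale double cover of the formal completion of $\sX(1)$ along its degeneracy locus $\sX(1)^\infty$ \cite[VII.2.1]{DR73}.
\end{enumerate}
Property \ref{T-univ} has two consequences. First, a deformation of $T_1(0)$ over an Artinian local ring is isomorphic to $T_1(s)$ for a unique nilpotent $s$, by a unique isomorphism of deformations. Second, since $q$ vanishes at all closed points of $\Spec \bZ\ps{q}$, the map
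\begin{equation}\label{cover}
\sY(1) \sqcup \Spec \bZ\ps{q} \to \sX(1)
\end{equation}
is flat, and so it is an fpqc cover.
\end{pp}

The universal property of $T_1$ passes to $T_m$ once we mark a torsion point.

\begin{lemma}\label{deform}
Let $B$ be an Artinian local ring with residue field $\kappa$, let $E$ be a generalized elliptic curve over $B$, let $x \in E^\sm[m](B)$, and let $f_0\colon T_m(0) \isomto E_\kappa$ send $(1,1)$ to $x_\kappa$. There is a unique pair $(s,f)$ of a nilpotent $s \in B$ and an isomorphism $f\colon T_m(s) \isomto E$ that lifts $f_0$ and sends $(1,1)$ to $x$.
\end{lemma}

\begin{proof}
The point $x$ generates a copy of $\bZ/m\bZ$ that freely permutes the sides and the nodes of $E_\kappa$, and hence acts freely on $E$. By \ref{E-quot}, $f_0$ makes $E/\langle x\rangle$ a deformation of $T_1(0)$. Thus \ref{T-univ} gives a unique $s$ and a unique isomorphism of deformations $h\colon T_1(s) \isomto E/\langle x\rangle$, and any pair as in the statement must induce $(s,h)$. The maps $T_m(s) \to T_1(s)$ and $E \to E/\langle x\rangle$ are \'etale, so exactly one isomorphism of schemes $f$ covers $h$ and lifts $f_0$ \cite[IV, 18.1.2]{EGA}. Moreover, two $B$-morphisms to $E$ are equal if they agree on the closed fiber and after projection to $E/\langle x\rangle$. This shows that $f$ respects addition and sends $(1,1)$ to $x$.
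\end{proof}

\begin{prop}\label{roots}
Let $m = gd$ be any factorization and let $t$ be a $d$-th root of $q$ on a $\bZ\ps{q}$-scheme $S$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Every $m$-decontraction of $T_d(t)$ is fppf locally isomorphic to some $T_m(s)$ with $s^g = t$.
\item If $s^g = s'^{\,g} = t$, then $\xi \mapsto \rho_\xi$ is a bijection from $\{\xi \in \mu_g(S) : s' = \xi s\}$ to the set of isomorphisms of decontractions $T_m(s') \isomto T_m(s)$.
\end{enumerate}
In other words, the stack of $m$-decontractions of $T_d(t)$ is $[(\Spec \sO_S[s]/(s^g - t))/\mu_g]$.
\end{prop}

\begin{proof}
Suppose first that $d = 1$, and let $E$ be an $m$-decontraction of $T_1(q)$ over $S$. Let $P$ be the functor of pairs $(s,f)$, where $s^m = q$ and $f\colon T_m(s) \isomto E$ is an isomorphism of decontractions. The group $\mu_m$ acts on it by $\xi \cdot (s,f) = (\xi s, f\rho_\xi)$. Both claims follow once we show that $P$ is a $\mu_m$-torsor over $S$; for (b), take $E = T_m(s)$.

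All the data are finitely presented, so we may assume that $S$ is of finite type over $\bZ\ps{q}$. By \ref{E-isom}, $P$ is an $S$-scheme of finite type. We need $P \to S$ to be faithfully flat and $\mu_m \times P \to P \times_S P$ to be an isomorphism. By the local criterion for flatness and the fibral criterion for isomorphisms, both may be checked over Artinian local rings, and a flat extension makes the residue field algebraically closed \cite[$0_{\mathrm{III}}$, 10.2.2 and 10.3.1; IV, 17.9.5]{EGA}. So let $S = \Spec A$ for such a ring $A$, with residue field $\kappa$.

If $q$ is a unit, then the curves are elliptic and $P$ is the torsor $s^m = q$. Otherwise $q$ is nilpotent, and by \ref{E-aut} there is an isomorphism of decontractions $T_m(0) \cong E_\kappa$, unique up to the $\rho_\xi$. It labels the components of $E_\kappa$ canonically by $\bZ/m\bZ$. Let $Q$ be the open and closed part of $E^\sm[m]$ that lies on the component $1$. It is nonempty and flat by \ref{E-tor}, so it is a torsor under $T_1(q)^\sm[m] = \mu_m$. We claim that the equivariant map
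\[
P \to Q, \qquad (s,f) \mapsto f(1,1),
\]
is an isomorphism. As $P$ is of finite type and $Q$ is finite, it suffices to prove bijectivity on $B$-points for finite local $A$-algebras $B$. Let $x \in Q(B)$. By \ref{E-aut}, exactly one isomorphism of decontractions $f_0\colon T_m(0) \isomto E_\kappa$ sends $(1,1)$ to $x_\kappa$. The only possible preimage of $x$ is therefore the pair $(s,f)$ of Lemma \ref{deform}. This pair does lie in $P(B)$: the map $c_1(f)\colon T_1(s^m) \isomto T_1(q)$ is an isomorphism of deformations, so \ref{T-univ} forces $s^m = q$ and $c_1(f) = \mathrm{id}$. This settles the case $d = 1$.

For general $d$ we apply this case to both the $m$- and the $d$-decontractions of $T_1(q)$. An $m$-decontraction of $T_d(t)$ is then locally some $T_m(s)$ equipped with an isomorphism $\rho_\eta\colon T_d(t) \isomto T_d(s^g)$, where $\eta \in \mu_d$ and $t = \eta s^g$. Locally $\eta = \xi^g$ with $\xi \in \mu_m$, and $\rho_\xi$ identifies our decontraction with $T_m(\xi s)$. This proves (a). Part (b) holds because $c_d(\rho_\xi) = \rho_{\xi^g}$ is the identity exactly when $\xi^g = 1$.
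\end{proof}

\section{Cyclic subgroups of Tate curves}\label{sec-cyc}

We now determine the ample cyclic subgroups of $T_m(s)$. From here on, $m$ is a positive divisor of $n$, and $k$, $g$, $d$, $a$ are attached to it as in \eqref{numbers}.

\begin{pp}[Generators]\label{gens}
A \emph{generator} of a subgroup $G \subset E^\sm$ of order $n$ is a section $x$ of $G$ such that $G = \sum_{j \in \bZ/n\bZ}[jx]$ as Cartier divisors, and $G$ is \emph{cyclic} if it has a generator fppf locally. The generators form a finitely presented closed subscheme $G^\times \subset G$, which depends only on the group scheme $G$ \cite[1.6.5, 1.10.6]{KM85}. The subscheme $\mu_r^\times \subset \mu_r$ is cut out by $\Phi_r$ \cite[1.12.9]{KM85}. If $E$ is an elliptic curve and $G$ is cyclic, then $G^\times$ is faithfully flat over the base \cite[6.1.1]{KM85}.
\end{pp}

\begin{pp}[The type of a subgroup]\label{type}
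Let $G \subset T_m(s)^\sm$ be a subgroup of order $n$. After adjoining a $k$-th root $s'$ of $s$, we get from \ref{T-basic}, \ref{T-contr} and \ref{E-tor} that
\begin{equation}\label{ambient}
G \subset T_n(s')^\sm[n] = \mu_n \times \bZ/n\bZ.
\end{equation}
Hence $G \cap \mu_n$ is open and closed in $G$, so it is finite locally free. Its index in $G$ is a locally constant function on the base, which we call the \emph{type} of $G$. Since $\mu_n$ lies in $T_1(q)^\sm$, Proposition \ref{roots} shows that the type makes sense, and is locally constant, on any $m$-decontraction of $T_1(q)$. On a degenerate fiber it counts the components that meet $G$. Thus $G$ is ample if and only if its type is $m$ along the degeneracy locus.
\end{pp}

Cyclic subgroups of type $m$ and their generators will be governed by the schemes
\[
W = \Spec \bZ[w]/(\Phi_g(w^d)) \subset \mu_m \qquad\text{and}\qquad Z = \Spec \bZ[z]/(\Phi_k(z^m)) \subset \mu_n.
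\]

\begin{lemma}\label{ZW}
The map $z \mapsto z^k$ induces a finite faithfully flat morphism $Z \to W$.
\end{lemma}

\begin{proof}
Over $\bZ[\zeta_k]$, consider the morphisms
\[
Z = \{z^m = \zeta_k\} \xrightarrow{\ y = z^g\ } \{y^d = \zeta_k\} \xrightarrow{\ w = y^a\ } \{w^d = \zeta_k^a\}.
\]
The first is a $\mu_g$-torsor, and the second is an isomorphism because $a$ is prime to $d$. The last scheme is the base change of $W = \{w^d = \zeta_g\}$ along $\bZ[\zeta_g] \to \bZ[\zeta_k]$, $\zeta_g \mapsto \zeta_k^a$. This is a finite extension of Dedekind domains, so it is faithfully flat.
\end{proof}

\begin{prop}\label{cyclic}
Let $s$ be an $m$-th root of $q$ on a $\bZ\ps{q}$-scheme $S$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The subgroups of $T_m(s)^\sm$ of order $n$ and type $m$ correspond bijectively to the $w \in \mu_m(S)$ via
\[
G_w = \{(z,i) \in \mu_n \times \bZ/m\bZ : z^k = w^i\}.
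\]
For $\xi \in \mu_m(S)$ we have $\rho_\xi(G_w) = G_{\xi^kw}$.
\item A section $(z,1)$ of $G_w$ is a generator if and only if $z$ lies in $Z$.
\item The group $G_w$ is cyclic if and only if $w \in W(S)$, and then $G_w^\times \to S$ is faithfully flat.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $G$ have order $n$ and type $m$. Then $G \cap \mu_n$ has order $k$, so it equals $\mu_k$. In \eqref{ambient}, the image of $G$ in $\bZ/n\bZ$ has order $m$, so $G \subset \mu_n \times \bZ/m\bZ$ by \ref{T-contr}. The $k$-th power map identifies $\mu_n/\mu_k$ with $\mu_m$, and $G/\mu_k \subset \mu_m \times \bZ/m\bZ$ is the graph of a unique homomorphism $i \mapsto w^i$. Conversely, the preimage $G_w$ of such a graph has order $n$ and type $m$. The last formula follows from \ref{T-rho}.

(b) Let $x = (z,1)$. The group $G_w$ is the disjoint union of the cosets $ix + \mu_k$ with $0 \le i < m$. The part of $\sum_j [jx]$ supported on $ix + \mu_k$ is the translate by $ix$ of $\sum_{l=0}^{k-1}[(z^{ml},0)]$. So $x$ generates $G_w$ if and only if $z^m$ generates $\mu_k$, which means that $\Phi_k(z^m) = 0$.

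(c) Any generator of $G_w$ projects to a generator of $\bZ/m\bZ$. The group $(\bZ/n\bZ)^\times$ acts on $G_w^\times$ and surjects onto $(\bZ/m\bZ)^\times$. By (b), $G_w^\times$ is therefore a disjoint union, indexed by $(\bZ/m\bZ)^\times$, of copies of the $S$-scheme $\{z \in Z : z^k = w\}$. Now apply Lemma \ref{ZW}.
\end{proof}

\begin{cor}\label{fpqc}
If an ample subgroup $G$ of order $n$ of an $m$-gonal curve $E \to S$ becomes cyclic over an fpqc cover of $S$, then it is cyclic.
\end{cor}

\begin{proof}
It suffices to show that the finitely presented map $G^\times \to S$ is faithfully flat, and this is an fpqc local question. By \eqref{cover}, Proposition \ref{roots} and \S\ref{type}, we may assume that $G$ is cyclic and that either $E$ is elliptic, or $E = T_m(s)$ and $G$ has type $m$. These cases are covered by \S\ref{gens} and Proposition \ref{cyclic}\,(c).
\end{proof}

\section{The modular description of $\sX_{\Gamma_0(n)}$}\label{sec-main}

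In this section we recall the moduli problem, solve it over the Tate curve, and deduce the theorem.

\begin{pp}[$\Gamma_0(n)$-structures]\label{def}
The following definitions are those of \cite[\S\S5.3, 5.5, 5.9, 5.10]{Ces17}, apart from the word ``system.''

An \emph{$m$-system} on a $d$-gonal curve $E \to S$ is an ample cyclic subgroup of order $n$ of its universal $m$-decontraction. Explicitly, it is a rule $\cG$ that gives every $m$-decontraction $E'$ of $E$, over every $S$-scheme, an ample cyclic subgroup $\cG(E') \subset E'^{\,\sm}$ of order $n$, compatibly with isomorphisms and base change. Over $S^\circ$ this is just a cyclic subgroup of $E$.

The system $\cG$ is \emph{coherent} if, for any two $m$-decontractions $E_1$, $E_2$ over the same $S$-scheme, the groups $\cG(E_1)$, $\cG(E_2)$ fpqc locally have generators $x_1$, $x_2$ such that
\begin{itemize}
\item $kx_1 = kx_2$ in $E^\sm$, and
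\item over each geometric point, an isomorphism of decontractions $E_1 \cong E_2$ carries the component of $x_1$ to that of $x_2$. (By \ref{E-aut}, the choice of isomorphism is immaterial.)
\end{itemize}

A \emph{$\Gamma_0(n)$-structure} on a generalized elliptic curve $E \to S$ consists of
\begin{enumerate}[label=(\arabic*)]
\item a cyclic subgroup $G \subset E_{S^\circ}$ of order $n$;
\item an open cover $\{S_{(m)}\}_{m \mid n}$ of $S$, with $S_{(m)} \cap S_{(m')} = S^\circ$ for $m \ne m'$, such that $E$ is $d$-gonal over $S_{(m)}$, where $d = m/\gcd(m,n/m)$;
\item for each $m$, an $m$-system $\cG_{(m)}$ on $E_{S_{(m)}}$ that restricts to $G$ over $S^\circ$.
\end{enumerate}
In \cite{Ces17} the $\cG_{(m)}$ are also required to be coherent. By Corollary \ref{coherent} below, this gives the same notion.

We let $\sX_0(n)(S)$ be the groupoid of generalized elliptic curves over $S$ with a $\Gamma_0(n)$-structure. Its morphisms are the isomorphisms of curves that transport one structure to the other. This defines an fpqc stack: the opens $S_{(m)}$ descend, the curve descends over each of them by \ref{E-tor}, and the subgroups descend and remain cyclic by Corollary \ref{fpqc}. The contraction $c_1$ gives a morphism $\sX_0(n) \to \sX(1)$, and the preimage of $\sY(1)$ is $\sY_0(n)$. By \ref{E-bc}, the loci $S^\infty$ define a closed substack $\sX_0(n)^\infty \subset \sX_0(n)$.
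\end{pp}

\begin{pp}[The type of a system]\label{type-sys}
Let $E \to S$ be a $d$-decontraction of $T_1(q)$ and let $\cG$ be an $m$-system on $E$. The \emph{type} of $\cG$ is the function on $S$ that equals $m$ on $S^\infty$ and equals the type of the subgroup $\cG|_{S^\circ}$ on $S^\circ$. By \S\ref{type}, it pulls back to the type of $\cG(E')$ for every $m$-decontraction $E'$. Such $E'$ exist fppf locally, since $E$ is locally some $T_d(t)$. Hence the type of $\cG$ is locally constant. Where it differs from $m$, the curve $E$ is elliptic.
\end{pp}

\begin{lemma}\label{systems}
Let $t$ be a $d$-th root of $q$ on a $\bZ\ps{q}$-scheme $S$. There is a bijection $w \mapsto \cG_w$ from $W(S)$ to the set of $m$-systems of type $m$ on $T_d(t)$, characterized by
\[
\cG_w(T_m(s)) = G_w \qquad\text{whenever } s^g = t.
\]
For $\eta \in \mu_d(S)$, the isomorphism $\rho_\eta\colon T_d(\eta t) \isomto T_d(t)$ transports $\cG_w$ to $\cG_{\eta^aw}$.
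\end{lemma}

\begin{proof}
Let $S' = \Spec \sO_S[s]/(s^g - t)$. By Proposition \ref{roots} and descent, such a system amounts to a cyclic subgroup of order $n$ and type $m$ of $T_m(s)$ over $S'$ that is compatible with $\rho_\xi$ for the universal $\xi \in \mu_g$. By Proposition \ref{cyclic}, it thus amounts to a point
\[
w(s) = w_0 + w_1s + \dots + w_{g-1}s^{g-1} \in W(S') \qquad\text{with}\qquad \xi^k\, w(\xi s) = w(s) \ \text{ on } \mu_g \times S'.
\]
Here $\xi^k = 1$ because $g \mid k$. The monomials $\xi^is^j$ with $0 \le i,j < g$ form a basis for the functions on $\mu_g \times S'$ over $\sO_S$, so the condition says that $w_j = 0$ for $j > 0$, that is, $w \in W(S)$.

For the last claim, write $\eta = \xi^g$ with $\xi \in \mu_m$, fppf locally. Then $\rho_\xi$ lies over $\rho_\eta$ and sends $G_w$ to $G_{\xi^kw} = G_{\eta^aw}$.
\end{proof}

\begin{cor}\label{coherent}
Every $m$-system is coherent.
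\end{cor}

\begin{proof}
Let $\cG$, $E_1$, $E_2$ be as in \S\ref{def}. We work fpqc locally on the base of $E_1$ and $E_2$. If $E$ is elliptic, then $E_1 = E_2$ and we take $x_1 = x_2$. By \eqref{cover}, Proposition \ref{roots}, \S\ref{type-sys} and Lemma \ref{systems}, it remains to treat the case where $E = T_d(t)$, $E_j = T_m(s_j)$ and $\cG = \cG_w$. By Lemma \ref{ZW}, we may assume that $w = z^k$ with $z \in Z$. Then $x_j = (z,1)$ generates $\cG(E_j) = G_w$, and by \ref{T-contr} both $kx_1$ and $kx_2$ are the point $(w,a)$ of $T_d(t)$. At a degenerate geometric point $s_1 = s_2 = 0$, and both $x_j$ lie on the component $1$ of $T_m(0)$.
\end{proof}

\begin{prop}\label{chart}
For each $m \mid n$, choose an integer $b$ with $ab \equiv 1 \bmod d$. Then
\[
\sX_0(n) \times_{\sX(1)} \Spec \bZ\ps{q} \;\cong\; \bigsqcup_{m \mid n} \Spec \bZ[\zeta_g]\ps{\tau}, \qquad\text{where } \tau^d = \zeta_g^b\, q,
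\]
and the preimage of $\sX_0(n)^\infty$ is cut out by $\tau$.
\end{prop}

\begin{proof}
A point of the left side over a $\bZ\ps{q}$-scheme $S$ is a curve $E \to S$ with a $\Gamma_0(n)$-structure and an isomorphism $T_1(q) \cong c_1(E)$. The types of the systems $\cG_{(m)}$ all agree on $S^\circ$ with the type of $G$, so they glue to a locally constant function on $S$. Its values split the left side into a disjoint union $\bigsqcup_{m \mid n} F_m$.

For a point of $F_m$ we have $S_{(m')} = S^\circ$ for $m' \ne m$, so $S_{(m)} = S$ and $\cG_{(m)}$ determines the whole structure. Thus $F_m$ parametrizes $d$-decontractions of $T_1(q)$ with an $m$-system of type $m$. By Proposition \ref{roots} and Lemma \ref{systems}, these are locally the pairs $(T_d(t),\cG_w)$, and the isomorphisms between such pairs are the maps
\[
\rho_\eta\colon (T_d(\eta t),\cG_{\eta^{-a}w}) \isomto (T_d(t),\cG_w), \qquad \eta \in \mu_d.
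\]
With $R = \bZ[\zeta_g]\ps{q}$, this says that
\[
F_m = \bigl[\,\bigl(\Spec R[t,w]/(t^d - q,\ w^d - \zeta_g)\bigr)\big/\mu_d\,\bigr], \qquad \eta\cdot(t,w) = (\eta t,\ \eta^{-a}w).
\]
As $w$ is a unit, we may replace the coordinate $t$ by $\tau = w^bt$. The ring becomes
\[
R[\tau,w]/(\tau^d - \zeta_g^bq,\ w^d - \zeta_g),
\]
and $\mu_d$ fixes $\tau$. Since $a$ is prime to $d$, the spectrum of this ring is a $\mu_d$-torsor over that of $R[\tau]/(\tau^d - \zeta_g^bq) = \bZ[\zeta_g]\ps{\tau}$. Hence $F_m = \Spec \bZ[\zeta_g]\ps{\tau}$. Finally, the degeneracy locus of $T_d(t)$ is cut out by $t$, and so by its unit multiple $\tau$.
\end{proof}

\begin{thm}\label{main}\hfill
\begin{enumerate}[label={\upshape(\alph*)}]
\item The stack $\sX_0(n)$ is Deligne--Mumford and regular. The morphism $\sX_0(n) \to \sX(1)$ is finite locally free and identifies $\sX_0(n)$ with the normalization $\sX_{\Gamma_0(n)}$ of $\sX(1)$ in $\sY_0(n)_{\bZ[1/n]}$.
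\item The substack $\sX_0(n)^\infty$ is a reduced relative effective Cartier divisor over $\bZ$. It is smooth over $\bZ[1/n]$ and meets all irreducible components of all geometric fibers of $\sX_0(n) \to \Spec \bZ$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Proposition \ref{chart}, the pullback of $\sX_0(n)$ along the fpqc cover \eqref{cover} is
\[
\sY_0(n) \sqcup \bigsqcup_{m \mid n} \Spec \bZ[\zeta_g]\ps{\tau}.
\]
This is regular and is finite locally free over $\sY(1) \sqcup \Spec \bZ\ps{q}$, where for the first summand we use \S\ref{rely}. Since $\sX_0(n)$ is an fpqc stack, descent for affine morphisms shows that $\sX_0(n) \to \sX(1)$ is representable and finite locally free. In particular, $\sX_0(n)$ is a Deligne--Mumford stack of finite type over $\bZ$. It is regular because regularity descends along flat local homomorphisms of Noetherian local rings \cite[$0_{\mathrm{IV}}$, 17.3.3]{EGA}.

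By flatness, the preimage $\sY_0(n)_{\bZ[1/n]}$ of the dense open $\sY(1)_{\bZ[1/n]}$ is dense in $\sX_0(n)$. Being normal and finite over $\sX(1)$, the stack $\sX_0(n)$ is therefore the normalization of $\sX(1)$ in $\sY_0(n)_{\bZ[1/n]}$. The latter is the finite \'etale cover that \cite[IV.3]{DR73} attaches to $\Gamma_0(n)$, because $\mathrm{GL}_2(\bZ/n\bZ)$ permutes the cyclic subgroups of order $n$ of $(\bZ/n\bZ)^2$ transitively, with the upper triangular group as a stabilizer.

(b) By Proposition \ref{chart}, $\sX_0(n)^\infty$ is fpqc locally cut out by a nonzerodivisor, so it is an effective Cartier divisor. It maps into $\sX(1)^\infty$ because $\tau$ divides $q$. Its pullback along the \'etale double cover $\Spec \bZ \to \sX(1)^\infty$ of \ref{T-univ} is $\bigsqcup_{m \mid n} \Spec \bZ[\zeta_g]$. This scheme is reduced, flat over $\bZ$ and \'etale over $\bZ[1/n]$, so $\sX_0(n)^\infty$ is reduced, flat over $\bZ$ and smooth over $\bZ[1/n]$.

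Finally, let $\kappa$ be an algebraically closed field. The map $\sX_0(n)_\kappa \to \sX(1)_\kappa$ is finite and flat, and its target is irreducible. So each irreducible component of $\sX_0(n)_\kappa$ surjects onto $\sX(1)_\kappa$, and hence contains a point at which the curve is degenerate.
\end{proof}

\end{document}
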